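\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}

\title{Betti strata in two variables from a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

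\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the Hilbert function of a graded Artinian quotient of $R=k[x,y]$, and let $\G(H)$ be the variety of graded ideals $I$ with $H(R/I)=H$. We give a short proof, valid in every characteristic, of A.~Iarrobino's theorem on the strata $\G_\beta(H)$ where the graded Betti numbers are constant.
\begin{uthm}
The ideals in $\G(H)$ with $\nu_i$ minimal generators and $\beta_i$ minimal relations in each degree $i$ form, when they exist, an irreducible variety with
\[
\cod \G_\beta(H)=\sum_i\beta_i\nu_i .
\]
Its closure is Cohen--Macaulay and is the union of the strata with $\beta'\ge\beta$.
\end{uthm}\noindent
We set $x=1$ and write multiplication by $y$ in a basis adapted to the ideal. The resulting matrices fill an open subset of a vector space, and the Betti numbers are the coranks of disjoint blocks. We also obtain the decomposition of a dense open part of each stratum as a product of determinantal varieties, and we determine the singular locus of the closure, correcting the original description of it.
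\end{abstract}

\section{Introduction}

Fix a field $k$ and the Hilbert function $H$ of a graded Artinian quotient of $R=k[x,y]$. The graded ideals with this Hilbert function form a projective variety $\G(H)$. For such an ideal $I$ put
\[
\nu_i(I)=\dim_k\Tor^R_0(I,k)_i,\qquad \beta_i(I)=\dim_k\Tor^R_1(I,k)_i .
\]
Prescribing $\beta$ also prescribes $\nu$, and cuts out the \emph{Betti stratum} $\G_\beta(H)$.

A.~Iarrobino \cite[Theorem 2.18]{I2} proved, for infinite $k$ of characteristic zero or large characteristic, that $\G_\beta(H)$ is irreducible, that a dense open part of it is a product of determinantal varieties, and that
\[
\cod\G_\beta(H)=\sum_i\beta_i\nu_i,\qquad
\overline{\G_\beta(H)}=\bigcup_{\beta'\ge\beta}\G_{\beta'}(H),
\]
the closure being Cohen--Macaulay. We prove all of this for an arbitrary field (Theorem \ref{main}). The remaining assertion of that theorem, that the closure is singular along every stratum with $\beta'>\beta$, is false as stated (Remark \ref{correction}). We prove the correct version: the closure is singular where $\beta'_i>\beta_i$ for some $i$ with $\beta_i\nu_i\neq0$.

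The method is as follows. Setting $x=1$, $y=t$ turns $I$ into a flag of spaces of polynomials $V_i$ with $tV_i\subset V_{i+1}$. Choose a basis adapted to the flag, and let $C$ be the matrix of multiplication by $t$. Cramer's rule recovers the basis from $C$, and shows that the matrices arising from bases form an open set (Lemma \ref{frames}). The inclusions $tV_i\subset V_{i+1}$ say only that certain entries of $C$ vanish, and the Betti numbers are the coranks of disjoint blocks among the other entries (Lemma \ref{bundle}). So the Betti stratification is locally, up to smooth factors, the stratification of independent generic matrices by rank. Beyond textbook algebra and geometry we use only the basic properties of those rank loci (Theorem \ref{det}). In particular we use neither Gr\"obner bases nor the Hilbert--Burch theorem, and nothing about $\G(H)$ except its definition.

The proof in \cite{I2} rests on the smoothness, dimension and affine charts of $\G(H)$ found in \cite{I1}. It compares $\G(H)$ with a space of Hilbert--Burch matrices, as G.~Ellingsrud had done for Hilbert schemes \cite{Ell}, and uses an argument of M.~Boij to reduce the codimension count to the most special stratum. The maps $\theta_i$ below, and the idea of studying their rank loci, come from \cite{I2}.

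The closest earlier work, and the simplest earlier proof we know, is that of A.~Conca and G.~Valla \cite{CV}. Using Buchberger's criterion, Schreyer's theorem and the Hilbert--Burch theorem, they parametrize each Gr\"obner cell by canonical syzygy matrices, and they find generic matrices defining the Betti strata of the lex-segment cell. To reach all of $\G(H)$ from that cell one needs its $\GL_2$-translates to cover $\G(H)$, which fails in small characteristic (Example \ref{charp}). Their method was extended by A.~Constantinescu \cite{Co} and by R.~Homs and A.-L.~Winz \cite{HW}. The coordinates in our Lemma \ref{chart} are those of Conca and Valla, dehomogenized and renumbered, although we obtain them by a shorter argument. We need them only for the product decomposition and to see that the strata are nonempty.

Our tools are old. Lemma \ref{frames} is the case of the Hilbert--Burch correspondence that concerns the ideal $(x,y)^s$; in systems theory it is a standard fact about observable pairs \cite{Ka}. Recurrences for monic polynomials given by Hessenberg matrices are classical \cite{MB}, and turning a condition on flags into the vanishing of matrix entries is familiar from Hessenberg varieties \cite{DPS}. The smoothness and irreducibility of $\G(H)$, which we recover along the way, are known in all characteristics; see \cite{I1,MS}.

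\section{Betti strata and flags of polynomials}

In Section \ref{ranks} we express the Betti numbers as coranks. In Section \ref{matrix} we attach a matrix to an ideal with an adapted basis. Section \ref{strata} describes an affine chart and proves the main result, Theorem \ref{main}. Varieties are reduced. All our constructions are defined over $k$, and geometric assertions refer to points over $\bar k$; for $k$-rational points see Corollary \ref{rational}.

Throughout, $H$ is the Hilbert function of a nonzero graded Artinian quotient of $R$. Thus there are integers $1\le\mu\le s$ with $H_i=i+1$ for $i<\mu$, with $H_i=0$ for $i\ge s$, and with
\[
\mu=H_{\mu-1}\ge H_\mu\ge\dots\ge H_{s-1}>H_s=0 .
\]
We put $e_i=H_{i-1}-H_i$. By definition $\G(H)$ is the closed subvariety of $\prod_{\mu\le i\le s}\Grass(i+1-H_i,R_i)$ where $R_1I_i\subset I_{i+1}$ for $\mu\le i<s$.

\subsection{Betti numbers as coranks}\label{ranks}

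For $I\in\G(H)$ and $i\ge\mu$, multiplication by $y$ induces a map
\[
\theta_i:\ I_i/xI_{i-1}\longrightarrow I_{i+1}/xI_i
\]
between spaces of dimensions $e_i+1$ and $e_{i+1}+1$.

\begin{lemma}\label{koszul}
The kernel of $\theta_i$ has dimension $\beta_{i+1}(I)$, its cokernel has dimension $\nu_{i+1}(I)$, and $\rank\theta_i=\dim R_1I_i-\dim I_i\ge1$.
\end{lemma}
\begin{proof}
Since $x$ is a nonzerodivisor on $R$ and on $I$, we have $\Tor^R_j(I,k)=\Tor^{k[y]}_j(I/xI,k)$. For $j=1$ and $j=0$ these are the kernel and the cokernel of $y:(I/xI)(-1)\to I/xI$. The image of $\theta_i$ is $R_1I_i/xI_i$. It is nonzero, because $yg\notin xI_i$ when $g\in I_i$ has the least possible order of divisibility by $x$.
\end{proof}

In \cite{I2} the map $\theta_i$ is defined with $x$ and $y$ interchanged. By the lemma this changes neither its size nor its rank. For $i\ge s$ the target of $\theta_i$ is a line, so the rank is $1$ and $\nu_{i+1}(I)=0$. Hence only the degrees $\mu+1,\dots,s$ matter below.

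\begin{definition}
A sequence $\beta=(\beta_{\mu+1},\dots,\beta_s)$ of integers is \emph{admissible} if $\max\{0,e_i-e_{i+1}\}\le\beta_{i+1}\le e_i$ for $\mu\le i<s$. For these $i$ we then put
\begin{equation}\label{tau}
\tau_i=e_i+1-\beta_{i+1},\qquad \nu_{i+1}=e_{i+1}+1-\tau_i .
\end{equation}
We let $\G_\beta(H)$ be the set of $I\in\G(H)$ with $\beta_i(I)=\beta_i$ for $\mu<i\le s$, and we order admissible sequences termwise.
\end{definition}

Admissibility means $1\le\tau_i\le1+\min\{e_i,e_{i+1}\}$. So by Lemma \ref{koszul} every $\beta(I)$ is admissible, and
\begin{equation}\label{rankcond}
\G_\beta(H)=\{I\in\G(H)\mid \rank\theta_i=\tau_i\text{ for }\mu\le i<s\}.
\end{equation}
Here are the classical facts that we need about rank loci.

\begin{theorem}[see \cite{BV,HE}]\label{det}
Let $M=\Mat(a,b)$ be the space of $a\times b$ matrices, and let $0\le r\le\min\{a,b\}$. The set $M^r$ of matrices of rank $r$ is irreducible of codimension $(a-r)(b-r)$. Its closure is the set $M^{\le r}$ of matrices of rank at most $r$, and is Cohen--Macaulay. If $(a-r)(b-r)\ne0$, the singular locus of $M^{\le r}$ is $M^{\le r}\setminus M^r$; otherwise $M^{\le r}=M$ is smooth.
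\end{theorem}

\subsection{The matrix of multiplication by $t$}\label{matrix}

Let $P_i\subset k[t]$ be the space of polynomials of degree at most $i$, with $P_{-1}=0$. Setting $x=1$, $y=t$ identifies $R_i$ with $P_i$, and $I_i$ with a subspace $V_i$. Multiplication by $x$ becomes inclusion, and $\theta_i$ becomes $t:V_i/V_{i-1}\to V_{i+1}/V_i$.

Let $\Fl$ be the variety of flags $V_\mu\subset\dots\subset V_{s-1}$ in $P_{s-1}$ with $\dim V_i=i+1-H_i$, and put $V_s=P_s$. Then
\begin{equation}\label{flag}
\G(H)=\{V_\bullet\in\Fl\mid tV_i\subset V_{i+1}\text{ for }\mu\le i<s\}.
\end{equation}
Indeed, these inclusions give $t^{s-i}V_i\subset P_s$, so the condition $V_i\subset P_i$ is automatic.

\begin{definition}
A \emph{frame} is a sequence $f=(f_0,\dots,f_s)$ in which $f_0,\dots,f_{s-1}$ is a basis of $P_{s-1}$ and $f_s$ is monic of degree $s$. The frames form a variety $\F\cong\GL_s\times\A^s$. The \emph{matrix} $C(f)=(c_{mn})\in\Mat(s+1,s)$ of a frame is defined by
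\begin{equation}\label{mult}
tf_n=\sum_{m=0}^s c_{mn}f_m\qquad(0\le n<s).
\end{equation}
\end{definition}

\begin{lemma}\label{frames}
The map $f\mapsto C(f)$ is an isomorphism from $\F$ onto an open subset of $\Mat(s+1,s)$.
\end{lemma}
\begin{proof}
Write $C=\binom{T}{w}$, where $T$ is square and $w$ is the last row, and let $f'$ be the row $(f_0,\dots,f_{s-1})$. Then \eqref{mult} reads
\begin{equation}\label{key}
f'\,(t-T)=f_s\,w .
\end{equation}
If $f$ is a frame, $T$ represents multiplication by $t$ on $k[t]/(f_s)$, so its characteristic polynomial is $f_s$. Multiplying \eqref{key} by the adjugate of $t-T$ gives
\begin{equation}\label{inverse}
f_s=\det(t-T),\qquad f'=w\,\adj(t-T).
\end{equation}
Conversely, for any $C$ the formulas \eqref{inverse} define a monic $f_s$ of degree $s$ and a row $f'$ of elements of $P_{s-1}$, and these satisfy \eqref{key}. On the open set where the entries of $f'$ are linearly independent, $f$ is a frame with matrix $C$. Thus \eqref{inverse} is the inverse morphism.
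\end{proof}

From now on we identify a frame with its matrix. Put $S_i=\{H_i,\dots,i\}$, so that $\emptyset=S_{\mu-1}\subset S_\mu\subset\dots\subset S_s=\{0,\dots,s\}$. The differences
\[
D_i=S_i\setminus S_{i-1}=\{H_i,\dots,H_{i-1}-1\}\cup\{i\}\qquad(\mu\le i\le s)
\]
have $e_i+1$ elements and partition $\{0,\dots,s\}$. We write $d(n)=i$ when $n\in D_i$. A frame determines a flag $V_\bullet(f)\in\Fl$ by
\[
V_i(f)=\langle f_n\mid n\in S_i\rangle .
\]
Define a coordinate subspace of $\Mat(s+1,s)$ by
\[
L=\{C\mid c_{mn}=0\text{ unless }m\in S_{d(n)+1}\}.
\]
For $\mu\le i<s$ let $\Theta_i$ be the block of $C$ with rows $D_{i+1}$ and columns $D_i$. These blocks lie in different columns, and none of their entries is required to vanish on $L$. So, for some $q$,
\begin{equation}\label{split}
L=\A^q\times\prod_{\mu\le i<s}M_i,\qquad M_i=\Mat(e_{i+1}+1,\,e_i+1),
\end{equation}
where $\Theta_i$ is the projection to $M_i$. By Lemma \ref{frames}, $Y=\F\cap L$ is open in $L$.

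\begin{lemma}\label{bundle}
The map $\pi:Y\to\G(H)$, $f\mapsto V_\bullet(f)$, is a Zariski locally trivial bundle with smooth irreducible fibre. The block $\Theta_i$ of $C(f)$ is a matrix for the map $\theta_i$ of the ideal $\pi(f)$.
\end{lemma}
\begin{proof}
The map $\F\to\Fl$ forgets $f_s$ and takes a basis of $P_{s-1}$ to the flag it spans. It is therefore locally trivial with fibre $Q\times\A^s$, where $Q\subset\GL_s$ is the stabilizer of a flag, a smooth connected group. By \eqref{mult}, the inclusions $tV_i(f)\subset V_{i+1}(f)$ hold for all $i$ exactly when $C(f)\in L$. So by \eqref{flag} the inverse image of $\G(H)$ is $Y$. The last assertion holds because the $f_n$ with $n\in D_i$ give a basis of $V_i/V_{i-1}$.
\end{proof}

\subsection{The structure of the strata}\label{strata}

Following \cite{I1,I2}, let $U_B\subset\G(H)$ be the open set of ideals of \emph{normal pattern}: those for which $I_i$ is complementary to $B_i=\langle x^{i-m}y^m\mid m<H_i\rangle$ in every degree. In our notation the condition is
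\[
V_i\oplus P_{H_i-1}=P_i\qquad(\mu\le i\le s).
\]
We have $d(0)=s$, and $d(n+1)\le d(n)$ for $n<\mu$, and $d(n)=n$ for $n\ge\mu$. In particular $d(n+1)\le d(n)+1$, so
\begin{equation}\label{ineq}
H_{d(n)+1}\le H_{d(n+1)}\le n+1\le d(n)+1\qquad(0\le n<s).
\end{equation}
Let $\Sigma$ be the affine space of matrices $C\in\Mat(s+1,s)$ in which $c_{n+1,n}=1$ for all $n$, the entries $c_{mn}$ with $H_{d(n)+1}\le m<H_{d(n+1)}$ are free, and all other entries vanish. By \eqref{ineq}, $\Sigma\subset L$.

\begin{lemma}\label{chart}
We have $\Sigma\subset Y$, and $\pi$ maps $\Sigma$ isomorphically onto $U_B$. Moreover
\begin{equation}\label{coords}
\Sigma=\A^{H_\mu}\times\prod_{\mu\le i<s}\Mat(e_{i+1},e_i),\qquad
\Theta_i=\begin{pmatrix}N_i&0\\0&1\end{pmatrix},
\end{equation}
where $N_i$ is the projection to $\Mat(e_{i+1},e_i)$.
\end{lemma}
\begin{proof}
Given $C\in\Sigma$, the recurrence
\begin{equation}\label{rec}
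f_0=1,\qquad f_{n+1}=tf_n-\sum_{m<H_{d(n+1)}}c_{mn}f_m
\end{equation}
defines monic polynomials $f_n$ of degree $n$, which form a frame with matrix $C$. So $C\in Y$. As $V_i(f)$ is spanned by polynomials of degrees $H_i,\dots,i$, we have $\pi(C)\in U_B$. Also \eqref{rec} shows that
\begin{equation}\label{proj}
f_{n+1}\text{ is the projection of $tf_n$ to $V_i$ along $P_{H_i-1}$, where $i=d(n+1)$.}
\end{equation}

Conversely, given $I\in U_B$, put $f_0=1$ and take \eqref{proj} as the definition of $f_1,\dots,f_s$. Since $H_i\le n+1\le i$, induction shows that $f_{n+1}$ is defined, is monic of degree $n+1$, and depends regularly on $I$. As $f_n\in V_{d(n)}$ for all $n$, comparing dimensions gives $V_i(f)=V_i$; hence $C(f)\in L$. Since $tf_n-f_{n+1}$ lies in $P_{H_i-1}=\langle f_m\mid m<H_i\rangle$, we get $C(f)\in\Sigma$. This morphism $U_B\to\Sigma$ is inverse to $\pi$.

It remains to sort the free entries. A column $n\ge\mu$ has none. In a column $n<\mu$, with $d(n)=i$, they occupy the rows $H_{i+1}\le m<H_i$ and the rows $H_{d(n)}\le m<H_{d(n+1)}$. Those of the first kind make up the blocks $N_i$. The number of those of the second kind telescopes to $H_{d(\mu)}-H_{d(0)}=H_\mu$. Finally, the last row and last column of $\Theta_i$ come from row $i+1$ and column $i$ of $C$, whose only nonzero entry is $c_{i+1,i}=1$.
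\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field and let $\beta$ be admissible, with $\tau$ and $\nu$ given by \eqref{tau}. The variety $\G(H)$ is smooth and irreducible, and the following hold.
\begin{enumerate}[i.]
\item\label{one} The stratum $\G_\beta(H)$ is nonempty and irreducible. Its intersection with $U_B$ is open and dense in it, and is the product of the rank $\tau_i$ loci of the maps $\theta_i$: in the coordinates \eqref{coords},
\begin{equation}\label{product}
\G_\beta(H)\cap U_B=\A^{H_\mu}\times\prod_{\mu\le i<s}\Mat(e_{i+1},e_i)^{\tau_i-1}.
\end{equation}
The codimension of the stratum in $\G(H)$ is
\begin{equation}\label{codim}
\sum_{\mu\le i<s}(e_i+1-\tau_i)(e_{i+1}+1-\tau_i)=\sum_{i>\mu}\beta_i\nu_i .
\end{equation}
\item\label{two} $\overline{\G_\beta(H)}=\bigcup_{\beta'\ge\beta}\G_{\beta'}(H)$.
\item\label{three} $\overline{\G_\beta(H)}$ is Cohen--Macaulay. Its singular locus is the union of the strata $\G_{\beta'}(H)$ such that $\beta'\ge\beta$ and $\beta'_i>\beta_i$ for some $i$ with $\beta_i\nu_i\ne0$.
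\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{chart} and \eqref{rankcond} give \eqref{product}. This set is nonempty, since $0\le\tau_i-1\le\min\{e_i,e_{i+1}\}$.

By Lemma \ref{bundle}, $\pi$ is locally a projection with smooth irreducible fibre. So taking inverse images under $\pi$ commutes with closure and preserves codimension. Also, a subvariety of $\G(H)$ is irreducible if its inverse image is, and it is smooth, or Cohen--Macaulay, at $\pi(f)$ exactly when its inverse image is so at $f$. As $Y$ is open in the vector space $L$, it follows that $\G(H)$ is smooth and irreducible.

By \eqref{rankcond}, \eqref{split} and Lemma \ref{bundle},
\[
\pi^{-1}\bigl(\G_\beta(H)\bigr)=Y\cap\Bigl(\A^q\times\prod_i M_i^{\tau_i}\Bigr).
\]
By Theorem \ref{det} this is a nonempty open subset of an irreducible variety whose codimension in $L$ is \eqref{codim}. So $\G_\beta(H)$ is irreducible of that codimension, and its nonempty open subset \eqref{product} is dense. This proves (\ref{one}).

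Taking closures in $Y$, we obtain
\[
\pi^{-1}\bigl(\overline{\G_\beta(H)}\bigr)=Y\cap\Bigl(\A^q\times\prod_i M_i^{\le\tau_i}\Bigr).
\]
Since $\rank\theta_i\le\tau_i$ means $\beta_{i+1}(I)\ge\beta_{i+1}$, this proves (\ref{two}). The product on the right is Cohen--Macaulay because its factors are, and it is singular at a point exactly when one of its factors is. By Theorem \ref{det}, the factor $M_i^{\le\tau_i}$ is singular at $\Theta_i$ exactly when $\beta_{i+1}\nu_{i+1}\ne0$ and $\rank\Theta_i<\tau_i$. This proves (\ref{three}).
\end{proof}

\begin{corollary}\label{rational}
Over any field $k$, every admissible $\beta$ is attained by an ideal of $k[x,y]$. If $k$ is infinite, these ideals are dense in $\G_\beta(H)$, so Theorem \ref{main}(\ref{one}) also holds for the sets of $k$-rational points with their Zariski topology.
\end{corollary}
\begin{proof}
The isomorphism \eqref{product} is defined over $k$, and each matrix factor is the orbit of a $0$--$1$ matrix under a product of two general linear groups.
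\end{proof}

\begin{remark}\label{correction}
In \cite[Theorem 2.18(iii)]{I2} the singular locus is said to be $\bigcup_{\beta'>\beta}\G_{\beta'}(H)$. Take $H=(1,2,1,0)$. Then $\G(H)=\Grass(2,R_2)=\mathbb P^2$, and there are two strata: the conic of ideals with $I_2=\ell R_1$ for a linear form $\ell$, where $\beta_3=1$, and its complement, where $\beta_3=0$. The closure of the latter is smooth, although it contains the conic. By Theorem \ref{main}(\ref{three}), the formula of \cite{I2} is correct precisely when every index $i$ with $\mu<i\le s$ and $\beta_i\nu_i=0$ has $\beta_i=e_{i-1}$, its largest admissible value.
\end{remark}

\begin{example}
For $H=(1,2,3,3,1,0)$, treated in \cite[Example 2.20]{I2}, we have $D_3=\{3\}$, $D_4=\{1,2,4\}$ and $D_5=\{0,5\}$. A point of $\Sigma\cong\A^5$, and its block $\Theta_4$, are
\[
C=\begin{pmatrix}
a&b&c&0&0\\ 1&0&u&0&0\\ 0&1&v&0&0\\ 0&0&1&0&0\\ 0&0&0&1&0\\ 0&0&0&0&1
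\end{pmatrix},\qquad
\Theta_4=\begin{pmatrix}b&c&0\\0&0&1\end{pmatrix}.
\]
Thus $f_1=t-a$, $f_2=tf_1-b$ and $f_3=(t-v)f_2-uf_1-c$. The ideal is generated by the homogenizations of $f_3$ in degree $3$, of $f_1$ and $f_2$ in degree $4$, and of $f_0=1$ in degree $5$. The only special stratum meets the chart in $b=c=0$, and has codimension $\beta_5\nu_5=2\cdot1$.
\end{example}

\begin{example}\label{charp}
In characteristic $p>0$ the ideal $(x^p,y^p)$ is fixed by $\GL_2$. It contains $x^p\in B_p$, so it lies in no translate of $U_B$, and an argument confined to those charts says nothing about it. The bundle $\pi:Y\to\G(H)$ is surjective in every characteristic, which is why Theorem \ref{main} needs no hypothesis on $k$.
\end{example}

\end{document}
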